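# Itoh's expansion, duality and Cauchy formulas from one change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Itoh attached Schur type functions to every polynomial sequence of binomial type. His main results are an expansion formula, a duality under conjugation of partitions, and two Cauchy identities. We give a short, self-contained proof of all of them. The main point is that both Cauchy identities are themselves expansion formulas: they expand a single function built from the Newton basis with nodes $x_1,\dots,x_M$. This removes the Cauchy determinant, its rectangular generalization, and all case distinctions on the numbers of variables. The only determinant evaluation we use is Vandermonde's.

## 1. Introduction

### 1.1 The theorem

Let $D=d/dt$, and let $Q=q(D)$ be a normalized delta operator, so that $q\in z+z^2\mathbb C[[z]]$. Power series in $D$ act on $\mathbb C((t^{-1}))$. For $a,n\in\mathbb Z$ put

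$$p^{(a)}_n(t)=q'(D)^{a+1}\,\phi(D)^{n+1}\,t^n,\qquad \phi(z)=z/q(z).\tag{1}$$

This is $t^n$ plus lower terms, and it is a polynomial when $n\ge0$. We check in §2 that $p^{(0)}_n$ and $p^{(-1)}_n$ are the $p_n$ and $p^*_n$ of Itoh [I].

For $\lambda\in\mathbb Z^N$ write $\bar\lambda_i=\lambda_i+N-i$. For a family $f=(f_n)_{n\in\mathbb Z}$ of Laurent series in $t^{-1}$, put

$$s^f_\lambda(x_1,\dots,x_N)=\frac{\det\big(f_{\bar\lambda_i}(x_j)\big)}{\Delta(x)},\qquad \Delta(x)=\prod_{i<j}(x_i-x_j).$$

Each homogeneous component of the numerator is an alternating Laurent polynomial, so the division is legitimate. We write $s^{(a)}_\lambda$ when $f=p^{(a)}$. Itoh's functions are $s_\lambda=s^{(0)}_\lambda$ and $s^*_\lambda=s^{(-1)}_\lambda$.

A *signature* is a weakly decreasing element of $\mathbb Z^N$, and $\mu\subseteq\lambda$ means that $\mu_i\le\lambda_i$ for all $i$. For a partition $\lambda$, we write $\lambda'$ for its conjugate and $\ell(\lambda)$ for its number of nonzero parts. With $k_{ij}=\lambda_i-\mu_j-i+j$, define

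$$d^{(c)}_{\lambda\mu}(u)=\det\left(\binom{\bar\lambda_i}{k_{ij}}p^{(c)}_{k_{ij}}(u)\right),\qquad 
\hat d^{(c)}_{\lambda\mu}(u)=\det\left(\frac{p^{(c)}_{k_{ij}}(u)}{k_{ij}!}\right),$$

where entries with $k_{ij}<0$ are zero. For partitions, $d^{(c)}_{\lambda\mu}=\hat d^{(c)}_{\lambda\mu}\prod_i\bar\lambda_i!/\bar\mu_i!$. Finally, given $M,N\ge1$, put

$$\lambda^\dagger=(M-\lambda'_N,\dots,M-\lambda'_1),\qquad \lambda^\ddagger=(-M-\lambda_N,\dots,-M-\lambda_1).$$

**Theorem.** Let $a,b,c\in\mathbb Z$.

**(A) Expansion.** For every signature $\lambda\in\mathbb Z^N$, the following holds in $\mathbb C[u]((x_1^{-1},\dots,x_N^{-1}))$, with $\mu$ running over signatures:
$$s^{(b+c)}_\lambda(x_1+u,\dots,x_N+u)=\sum_{\mu\subseteq\lambda}d^{(c)}_{\lambda\mu}(u)\,s^{(b)}_\mu(x_1,\dots,x_N).$$

**(B) Duality.** For all partitions $\lambda,\mu$,
$$\hat d^{(c)}_{\lambda\mu}(u)=(-1)^{|\lambda|-|\mu|}\,\hat d^{(-c)}_{\lambda'\mu'}(-u).$$

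**(C) Dual Cauchy identity.** For $x=(x_1,\dots,x_M)$ and $y=(y_1,\dots,y_N)$, with $\lambda$ running over partitions,
$$\prod_{i,j}(y_j-x_i)=\sum_{\lambda\subseteq(N^M)}(-1)^{|\lambda|}s^{(a)}_\lambda(x)\,s^{(a)}_{\lambda^\dagger}(y).$$

**(D) Cauchy identity.** Likewise, in $\mathbb C[x]((y_1^{-1},\dots,y_N^{-1}))$,
$$\prod_{i,j}\frac1{y_j+x_i}=\sum_{\ell(\lambda)\le\min(M,N)}(-1)^{|\lambda|}s^{(a)}_\lambda(x)\,s^{(-1-a)}_{\lambda^\ddagger}(y).$$

Itoh identifies §§3–6 of [I] as his main results. Taking superscripts in $\{0,-1\}$ in (A)–(D) gives his Theorems 3.1, 3.3, 6.1 and 6.2. We deduce all the results of his §§4–5 in §6. His application to Lie algebras, in §§7–8 of [I], is not treated here.

### 1.2 Previous proofs

Itoh uses several separate arguments.

- The binomial formulas in negative degree are stated to follow by induction.
- Part (A) uses the Cauchy–Binet formula.
- Part (C) uses a Laplace expansion and [Ma, I (1.7)]. Part (B) is deduced from (C), or from [Ma, I (2.9)].
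- Part (D) is the longest. It uses the Cauchy determinant and a rectangular generalization of it, whose inductive proof is omitted. The cases $M=N$ and $M<N$ are computed separately, and the case $M>N$ is omitted as similar.
- His Theorem 4.1 has a further proof of its own.

Later Cauchy identities for factorial powers are due to Molev [Mo, Theorem 3.1], Borodin and Olshanski [BO, Proposition 4.1], and Olshanski [Ol, Proposition 4.8]. Goltsblat [G] treats arbitrary monic sequences, again by Laplace expansion, Cauchy–Binet and the Cauchy determinant. Harnad and Lee [HL] expand such functions in ordinary Schur polynomials. I know of no earlier proof of Itoh's full set of results that is simpler than his own.

### 1.3 What is new

1. Parts (A), (C) and (D) become three instances of one change-of-basis formula. In particular, **(D) follows from linearity of the determinant and one telescoping sum, for all $M$ and $N$ at once**. Neither Cauchy determinant is used. The classical Cauchy identities are not assumed: they are the case $Q=D$.
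2. The same proof gives (A) and (B) for arbitrary superscripts. This makes the separate proof of Itoh's Theorem 4.1 unnecessary. It also explains the duality between $p$ and $p^*$ that he calls mysterious: conjugation sends $(c,u)$ to $(-c,-u)$.

The tools are classical, and we prove each of them. Formula (1) is the transfer formula of umbral calculus [RKO]; see [LR] for negative degrees. Lemma 1 is the multilinearity argument behind Cauchy–Binet, so for (A) alone the determinant step is in substance Itoh's. Lemma 2 is Jacobi's complementary minor identity, and its use for conjugation goes back to Aitken (see [Mc, §4]). The simplification is that no other determinant identity beyond Vandermonde's is needed.

## 2. One variable

Since $Q\,\phi(D)=D$, formula (1) gives $Qp^{(a)}_n=np^{(a)}_{n-1}$.

Next use the operator identity $F(D)\,t=t\,F(D)+F'(D)$ and the relation $\phi-z\phi'=q'\phi^2$. With all series evaluated at $D$, we get

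$$t\,p^{(-1)}_{n-1}=\phi^nt^n-n\phi^{n-1}\phi'\,t^{n-1}=\phi^{n-1}(\phi-D\phi')\,t^n=p^{(0)}_n .$$

Hence $p^{(0)}_n(0)=\delta_{n0}$ for $n\ge0$. So these polynomials form the basic sequence $p_n$ of $Q$, and $p^{(-1)}_n=t^{-1}p_{n+1}=p^*_n$. The agreement with [I] extends to $n<0$, because the relations $p_{n+1}=tp^*_n$ and $Qp^*_n=np^*_{n-1}$ determine all terms of negative degree from $p_0=1$.

We claim that

$$q'(z)^c\,e^{uz}=\sum_{k\ge0}p^{(c)}_k(u)\,\frac{q(z)^k}{k!}.\tag{2}$$

Indeed, the left side has an expansion $\sum_k\gamma_k\,q(z)^k/k!$ with $\gamma_k\in\mathbb C[u]$. Put $z=D$, apply both sides to $p_n(t)$ with $n\ge0$, and set $t=0$. Since $e^{uD}$ is translation by $u$, this gives $p^{(c)}_n(u)=\gamma_n$.

Now put $z=D$ in (2) and apply it to $p^{(b)}_n(t)$. For every $n\in\mathbb Z$ we obtain

$$p^{(b+c)}_n(t+u)=\sum_{k\ge0}\binom nk p^{(c)}_k(u)\,p^{(b)}_{n-k}(t)\qquad\text{in }\mathbb C[u]((t^{-1})).\tag{3}$$

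## 3. Change of basis

Let $R$ be a polynomial ring over $\mathbb C$. A *basis* is a family $(f_n)_{n\in\mathbb Z}$ in $R((t^{-1}))$ with $f_n=t^n+\text{lower terms}$. Two bases are related by $f_n=\sum_mT_{nm}g_m$, where $T$ is *unitriangular*: $T_{nn}=1$, and $T_{nm}=0$ for $m>n$. For signatures of equal length put

$$T[\lambda,\mu]=\det\big(T_{\bar\lambda_i,\bar\mu_j}\big).$$

We use two immediate facts.

- **(V)** If $F_i$ is a monic polynomial of degree $N-i$ for $1\le i\le N$, then $\det(F_i(y_j))=\Delta(y)$. Row operations reduce this to Vandermonde's determinant.
- **(P)** For partitions $\lambda,\mu$ and an integer $m$, the determinant $\det(T_{m+\lambda_i-i,\,m+\mu_j-j})_{i,j=1}^L$ is the same for all $L\ge\max(\ell(\lambda),\ell(\mu))$. Indeed, if $\lambda_L=\mu_L=0$, its last row is $(0,\dots,0,1)$.

In particular, appending zeros to $\lambda$ and $\mu$ does not change $\hat d^{(c)}_{\lambda\mu}$.

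**Lemma 1.** If $f_n=\sum_mT_{nm}g_m$, then for every signature $\lambda$,
$$s^f_\lambda=\sum_{\mu\subseteq\lambda}T[\lambda,\mu]\,s^g_\mu .$$
If $\lambda$ is a partition and $f_n,g_n$ are polynomials for $n\ge0$, then only partitions $\mu$ contribute.

*Proof.* By linearity in each row,
$$\det\big(f_{\bar\lambda_i}(y_j)\big)=\sum_{m_1\le\bar\lambda_1,\ \dots,\ m_N\le\bar\lambda_N}T_{\bar\lambda_1m_1}\cdots T_{\bar\lambda_Nm_N}\det\big(g_{m_i}(y_j)\big).$$
Only finitely many terms contribute to each total degree in $y$. Terms with a repeated $m_i$ vanish. Every other tuple is a rearrangement of a unique $\bar\mu$, and $\mu\subseteq\lambda$ because sorting preserves the inequalities $m_i\le\bar\lambda_i$. Collect the rearrangements of each $\bar\mu$ and divide by $\Delta(y)$. In the polynomial case only indices $m_i\ge0$ occur. ∎

**Lemma 2.** For unitriangular $T$ and partitions $\lambda,\mu\subseteq(N^M)$, regarded as elements of $\mathbb Z^M$,
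$$T[\lambda,\mu]=(-1)^{|\lambda|-|\mu|}\,T^{-1}[\mu^\dagger,\lambda^\dagger].$$

*Proof.* The entries of $\overline{\lambda^\dagger}$, read backwards, are

$$M-\lambda'_j+j-1\qquad(1\le j\le N).\tag{4}$$

Subtracting this from $\bar\lambda_i$ gives $(\lambda_i-j)+(\lambda'_j-i)+1$, which is positive if $(i,j)$ is a cell of $\lambda$ and negative otherwise. So the concatenation $(\overline{\lambda^\dagger},\bar\lambda)$ is a rearrangement of $(M+N-1,\dots,0)$ of sign $(-1)^{|\lambda|}$.

Restrict $T$ to the indices $M+N-1,\dots,0$. By triangularity, this commutes with inversion. Consider
$$X=\begin{pmatrix}\text{rows }\overline{\mu^\dagger}\text{ of }I\\ \text{rows }\bar\lambda\text{ of }T\end{pmatrix},\qquad 
XT^{-1}=\begin{pmatrix}\text{rows }\overline{\mu^\dagger}\text{ of }T^{-1}\\ \text{rows }\bar\lambda\text{ of }I\end{pmatrix}.$$
These matrices become block triangular when their columns are put in the orders $(\overline{\mu^\dagger},\bar\mu)$ and $(\overline{\lambda^\dagger},\bar\lambda)$ respectively. Their determinants are therefore $(-1)^{|\mu|}T[\lambda,\mu]$ and $(-1)^{|\lambda|}T^{-1}[\mu^\dagger,\lambda^\dagger]$. They are equal because $\det T=1$. ∎

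## 4. Proof of (A) and (B)

**(A).** Apply Lemma 1 to $f_n(t)=p^{(b+c)}_n(t+u)$ and $g_n=p^{(b)}_n$. By (3), $T[\lambda,\mu]=d^{(c)}_{\lambda\mu}(u)$. Since $\Delta$ is invariant under translation, $s^f_\lambda(x)$ is the left side of (A). ∎

**(B).** Let $T_{nm}=p^{(c)}_{n-m}(u)/(n-m)!$ for $n\ge m$. Replacing $(c,u)$ by $(-c,-u)$ turns the series (2) into its reciprocal, so it turns $T$ into $T^{-1}$. We have $T[\lambda,\mu]=\hat d^{(c)}_{\lambda\mu}(u)$.

Choose $M,N$ with $\lambda,\mu\subseteq(N^M)$. Reverse the rows and columns of $T^{-1}[\mu^\dagger,\lambda^\dagger]$ and transpose. By (4), the result is $\hat d^{(-c)}_{\lambda'\mu'}(-u)$. Now Lemma 2 is (B). ∎

## 5. Proof of (C) and (D)

Put $f_k=p^{(a)}_k$ for $k\ge0$. We work over $R=\mathbb C[x_1,\dots,x_M]$ and set $x_i=0$ for $i>M$. The *Newton basis* is

$$g_k(t)=(t-x_1)\cdots(t-x_k)\qquad(k\ge0).$$

Complete both families by setting $f_n=g_n=t^n$ for $n<0$, and write $f_n=\sum_mT_{nm}g_m$. Then $T_{nm}=\delta_{nm}$ whenever $m<0$.

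### The functions of $x$ are minors of $T$

For every partition $\lambda$ and every $L\ge\ell(\lambda)$,

$$\det\big(T_{M+\lambda_i-i,\,M-j}\big)_{i,j=1}^L=\begin{cases}s^f_\lambda(x)&\text{if }\ell(\lambda)\le M,\\ 0&\text{if }\ell(\lambda)>M.\end{cases}\tag{5}$$

By (P) we may choose $L$. In the second case take $L=\ell(\lambda)$; the last column is then zero.

In the first case take $L=M$, and evaluate the polynomial identity of Lemma 1 at the nodes $x$. If $\mu\ne\emptyset$, then $s^g_\mu(x)=0$, because the first row $g_{\mu_1+M-1}(x_j)$ of its numerator vanishes. Also $s^g_\emptyset=1$ by (V). Hence $s^f_\lambda(x)=T[\lambda,\emptyset]$, which proves (5).

### Part (C): the inverse of $T$

The polynomials $g_{M+N-1},\dots,g_M$ are $g_M$ times monic polynomials of degrees $N-1,\dots,0$. By (V),
$$\prod_{i,j}(y_j-x_i)=s^g_{\emptyset^\dagger}(y).$$
The partitions contained in $\emptyset^\dagger=(M^N)$ are the $\lambda^\dagger$ with $\lambda\subseteq(N^M)$. By Lemma 1, Lemma 2 and (5), the coefficient of $s^f_{\lambda^\dagger}(y)$ in $s^g_{\emptyset^\dagger}(y)$ is
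$$T^{-1}[\emptyset^\dagger,\lambda^\dagger]=(-1)^{|\lambda|}T[\lambda,\emptyset]=(-1)^{|\lambda|}s^f_\lambda(x).$$
This is (C). ∎

### Part (D): the transpose of $T$

Put $v_n=p^{(-1-a)}_n$. Define a basis $w$ by
$$w_n=v_n\quad(n\ge0),\qquad w_{-r}(t)=\frac1{(t+x_1)\cdots(t+x_r)}\quad(r\ge1).$$
In $R[z]((t^{-1}))$ we have

$$\sum_{k\ge0}(-1)^kf_k(z)\,v_{-1-k}(t)=\frac1{t+z}=\sum_{r\ge0}(-1)^rg_r(z)\,w_{-1-r}(t).\tag{6}$$

The first equality is (3) with $n=-1$. The second holds by telescoping, since $t+z=(t+x_{r+1})+(z-x_{r+1})$ gives
$$(t+z)\,g_r(z)\,w_{-1-r}(t)=g_r(z)\,w_{-r}(t)+g_{r+1}(z)\,w_{-r-1}(t).$$
Comparing coefficients of $g_r(z)$ in (6) yields

$$w_{-1-r}=\sum_{k\ge r}(-1)^{k-r}\,T_{kr}\,v_{-1-k}.\tag{7}$$

This also holds for $r<0$, where it is the definition of $w$.

The series $w_{N-M-1},\dots,w_{-M}$ are $w_{-M}$ times monic polynomials of degrees $N-1,\dots,0$. By (V),
$$\prod_{i,j}\frac1{y_j+x_i}=s^w_{\emptyset^\ddagger}(y).$$

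The signatures contained in $\emptyset^\ddagger=(-M,\dots,-M)$ are the $\lambda^\ddagger$ with $\lambda$ a partition and $\ell(\lambda)\le N$. The entries of $\overline{\lambda^\ddagger}$, read backwards, are $-1-(M+\lambda_i-i)$. So by Lemma 1 and (7), the coefficient of $s^v_{\lambda^\ddagger}(y)$ in $s^w_{\emptyset^\ddagger}(y)$ is
$$\det\big((-1)^{\lambda_i-i+j}\,T_{M+\lambda_i-i,\,M-j}\big)_{i,j=1}^N .$$
By (5), this equals $(-1)^{|\lambda|}s^f_\lambda(x)$ if $\ell(\lambda)\le M$, and zero otherwise. This is (D), and the Theorem is proved. ∎

**Generality.** The proof of (C) uses only that $f_k$ is a monic polynomial of degree $k$. The proof of (D) also uses the first equality in (6), and that $v$ is a basis with $v_n$ polynomial for $n\ge0$. So the more general statements in the remarks of [I, §§5–6] are proved as well.

**Credit.** The vanishing $s^g_\mu(x)=0$ is the simplest case of the vanishing property of factorial Schur functions [Ok]. The nontrivial entries of $T$ are divided differences, so (5) is a form of the flagged Jacobi–Trudi formula of [NNSY]. Newton interpolation as a tool for symmetric functions is a theme of Lascoux [L].

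## 6. Itoh's one-column and one-row formulas

Let $x=(x_1,\dots,x_N)$, and let $x\pm u$ denote the shift of every variable. Put $e^{(a)}_k=s^{(a)}_{(1^k)}$ for $0\le k\le N$, and $e^{(a)}_k=0$ otherwise. Put $h^{(a)}_k=s^{(a)}_{(k,0,\dots,0)}$ for all $k\in\mathbb Z$.

**One column.** For $0\le l\le k\le N$, part (B) reduces the coefficient in (A) to a $1\times1$ determinant:
$$d^{(c)}_{(1^k),(1^l)}(-u)=\frac{(N-l)!}{(N-k)!}\,(-1)^{k-l}\,\frac{p^{(-c)}_{k-l}(u)}{(k-l)!}=\binom{k-N-1}{k-l}p^{(-c)}_{k-l}(u).$$
Therefore

$$e^{(a)}_k(x-u)=\sum_{l=0}^k\binom{k-N-1}{k-l}e^{(b)}_l(x)\,p^{(b-a)}_{k-l}(u).\tag{8}$$

For $k>N$ both sides vanish. This contains Theorem 4.1 of [I].

**One row.** Let $\partial F$ be the determinant with rows $F(x_j),x_j^{N-2},\dots,1$, divided by $\Delta(x)$. The map $\partial$ is linear and kills polynomials of degree less than $N-1$. Row operations give
$$h^{(a)}_k(x+u)=\partial\big[p^{(a)}_{N+k-1}(t+u)\big].$$
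Apply $\partial$ to (3), and to (3) with $t$ and $u$ exchanged. For every $k\in\mathbb Z$ we get

$$h^{(a)}_k(x+u)=\sum_{l\ge0}\binom{N+k-1}{l}h^{(b)}_{k-l}(x)\,p^{(a-b)}_l(u),\tag{9}$$

$$h^{(a)}_k(x+u)=\sum_{l\ge0}\binom{N+k-1}{N+l-1}h^{(b)}_l(x)\,p^{(a-b)}_{k-l}(u).\tag{10}$$

Here (9) is an expansion in the $x_j^{-1}$, and (10) is an expansion in $u^{-1}$. They contain Theorems 4.4 and 4.3 of [I]. Theorem 4.2 is (10) with $k\ge0$. Corollary 4.5 follows by applying $Q$ in the variable $u$ to (8) and (9), using $r\binom nr=n\binom{n-1}{r-1}$.

**Generating functions.** Theorems 5.1 and 5.2 of [I] are (C) and (D) with a single variable $y$. Theorem 5.3 is (9) with $a=-1$ and $k=-N$, because
$$h^*_{-N}=\partial(t^{-1})=\frac{(-1)^{N-1}}{x_1\cdots x_N}.$$
To see this, move the first row to the bottom and multiply column $j$ by $x_j$. (This sign is missing from Proposition 2.1 of [I]; Theorem 5.3 is correct as stated.)

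**The duality between $p$ and $p^*$.** Conjugation changes the superscript $a-b$ in (10) into $b-a$ in (8). If only the superscripts $0$ and $-1$ are allowed, the only mixed formulas therefore expand $h^*$ in terms of $h$, and $e$ in terms of $e^*$. This is Itoh's exchange $e\leftrightarrow h^*$, $e^*\leftrightarrow h$. The two non-identities displayed after his Theorem 4.2 become true when $p^*_{k-l}$ is replaced by $p^{(1)}_{k-l}$.
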